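\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{regularthm}{Theorem~\ref{thm:regular}}
\newtheorem*{packingthm}{Theorem~\ref{thm:packing}}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\proj}{proj}
\newcommand{\R}{\mathbb{R}}

\title{Projection Theorems Using the Potential of a Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short, elementary proof of two projection theorems of N.~Lutz and Stull. The first says that the conclusion of Marstrand's projection theorem holds for every set whose Hausdorff and packing dimensions are equal. The second says that almost every projection of an arbitrary set $E$ onto a line has packing dimension at least $\min\{\dimH(E),1\}$.

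We place a point mass at the center of each ball in a cover of $E$ and discard the balls on which the resulting potential is large. The Cauchy--Schwarz inequality then turns a small cover of a typical projection into an impossibly small cover of $E$. One argument gives both theorems.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much of a set's dimension survives in its shadows? This is among the oldest questions in fractal geometry, and it has been studied for both the Hausdorff dimension $\dimH$ and the packing dimension $\dimP$. See~\cite{Falc14,Matt95} for background and~\cite{Falc26} for a recent survey. For a set $E\subseteq\R^n$ and a unit vector $e\in S^{n-1}$, we write
\[\proj_e E=\{e\cdot x:x\in E\}\,.\]
This is a Lipschitz image of $E$ inside $\R$, so
\begin{equation}\label{eq:upper}
\dimH(\proj_e E)\leq\min\{\dimH(E),1\}\,.
\end{equation}
Marstrand, in the plane, and Mattila, in higher dimensions, proved that equality is typical for analytic sets.

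\begin{thm}[\cite{Mars54,Matt75}]\label{thm:marstrand}
If $E\subseteq\R^n$ is analytic and $s=\dimH(E)$, then almost every $e\in S^{n-1}$ satisfies $\dimH(\proj_e E)=\min\{s,1\}$.
\end{thm}

The standard proof, due to Kaufman~\cite{Kauf68}, starts from a measure of finite energy carried by $E$. An arbitrary set need not carry such a measure, and the theorem itself can fail: under the continuum hypothesis, Davies~\cite{Davi79} built a planar set of Hausdorff dimension $1$ whose projections all have Hausdorff dimension $0$. Nevertheless, N.~Lutz and Stull proved two projection theorems with no measurability hypothesis. These are the subject of this paper.

\begin{thm}[\cite{LutStu18}]\label{thm:regular}
If $E\subseteq\R^n$ is arbitrary and $s=\dimH(E)=\dimP(E)$, then almost every $e\in S^{n-1}$ satisfies
\[\dimH(\proj_e E)=\min\{s,1\}\,.\]
\end{thm}

\begin{thm}[\cite{LutStu18}]\label{thm:packing}
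If $E\subseteq\R^n$ is arbitrary and $s=\dimH(E)$, then almost every $e\in S^{n-1}$ satisfies
\[\dimP(\proj_e E)\geq\min\{s,1\}\,.\]
\end{thm}

The original proofs use Kolmogorov complexity and the point-to-set principle of J.~Lutz and N.~Lutz~\cite{LutLut18}. Stull~\cite{Stul21} and Fiedler and Jing~\cite{FieJin26} have since extended that method to the larger class of sets with optimal oracles.

The simplest earlier proofs we know, and the closest to ours, are those of Orponen~\cite{Orpo21}. They rest on a discretized projection theorem for finite sets that satisfy a non-concentration condition, and they reach such sets by two different routes. For Theorem~\ref{thm:regular}, Orponen pigeonholes twice to find one scale that serves many directions, and then removes the heavy dyadic cubes for that scale. For Theorem~\ref{thm:packing}, he proves a version of a covering lemma of Katz and Tao~\cite{KatTao01}, and he selects the direction and the scale by two applications of the Borel--Cantelli lemma.

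Our contribution is a simpler proof. We collect the balls of a cover, at all scales together, into one finite atomic measure. This measure need not give $E$ any mass. Its potential is still finite outside a set of small dimension, and this fact replaces both the Katz--Tao lemma and the heavy-cube decomposition. We never select a scale or estimate Hausdorff content from below. The good directions are those for which one series converges, and in such a direction a small cover of $\proj_e E$ directly yields a smaller cover of $E$. The proof has no dependence on the papers above: beyond the usual descriptions of the two dimensions by covers, its only geometric input is the area of a band on the sphere.

The individual ingredients are not new. Averaging over directions is Kaufman's idea, and Orponen uses it, as we do, by counting pairs and applying Cauchy--Schwarz. The idea of discarding the crowded part of a cover is also in~\cite{Orpo21}. Lemma~\ref{lem:potential} on potentials is classical, and describing the dimension of an arbitrary set through a measure that it need not carry goes back at least to Cutler~\cite{Cutl95}. From Lutz and Stull we take the plan of deriving both theorems from one statement, by distinguishing what holds at infinitely many precisions from what holds at all large precisions.

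Lutz and Stull also reproved Theorem~\ref{thm:marstrand}. For comparison we include Kaufman's proof of it in our notation, with no claim of novelty. We work with lines throughout; a remark in Section~\ref{ssec:arbitrary} gives the one change needed for $m$-planes, the setting of~\cite{Orpo21}.

\section{Preliminaries}\label{sec:prelim}

This section contains two standard lemmas, with proofs. Throughout, $r$ ranges over the positive integers, $B(x,\delta)$ is a closed ball, $|A|$ is the cardinality of $A$, and $\gamma$ is the uniform probability measure on $S^{n-1}$. All three theorems are trivial when $n=1$, so we assume $n\geq 2$.

\subsection{Hausdorff and Packing Dimensions via Covers}

Recall that $\dimH(E)$ is the infimum of those $a>0$ for which $E$ has countable covers by balls whose radii $\delta_i$ make $\sum_i\delta_i^a$ arbitrarily small. By rounding up, we may require the radii to be powers of $2$. Also, $\dimP(E)$ is the infimum of those $a$ for which $E$ is covered by countably many bounded sets of upper box dimension less than $a$~\cite[Theorem 5.11]{Matt95}.

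It is convenient to sort the balls of a cover by radius and record only their centers. A \emph{codebook} in $\R^n$ is a sequence $P=(P_r)_{r\geq1}$ of finite subsets of $\R^n$. Its \emph{rate} is
\[\rho(P)=\inf\{a\geq 0:|P_r|=O(2^{ar})\}\,.\]
We say that $P$ \emph{locates $x$ at precision $r$} if $\|x-p\|\leq 2^{-r}$ for some $p\in P_r$. The next lemma restates the definitions in this language. It is an elementary relative of the point-to-set principle; compare Miyabe's ball codes~\cite{Miya26}.

\begin{lem}\label{lem:covers}
Let $E$ be a subset of a Euclidean space.
\begin{enumerate}
\item[\textup{(i)}] If a codebook $P$ locates each point of $E$ at infinitely many precisions, then $\dimH(E)\leq\rho(P)$.
\item[\textup{(ii)}] If $\dimH(E)<t$, then some codebook of rate less than $t$ locates each point of $E$ at infinitely many precisions.
\item[\textup{(iii)}] If $\dimP(E)<t$, then some codebook of rate less than $t$ locates each point of $E$ at all but finitely many precisions.
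\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a>\rho(P)$. For every $k$, the balls $B(p,2^{-r})$ with $r\geq k$ and $p\in P_r$ cover $E$. The $a$th powers of their radii sum to a tail of the convergent series $\sum_r|P_r|2^{-ar}$.

(ii) Let $\dimH(E)<a<t$. For each $j\geq1$, cover $E$ by balls whose radii $\delta_i$ are powers of $2$ with $\sum_i\delta_i^a\leq2^{-j}$. Let $P_r$ consist of the centers of the balls of radius $2^{-r}$ in all these covers. Then $|P_r|\leq2^{ar}$, and the $j$th cover shows that each point of $E$ is located at some precision $r\geq j/a$.

(iii) Let $\dimP(E)<a<t$, and cover $E$ by bounded sets $E_1,E_2,\ldots$ of upper box dimension less than $a$. Choose $r_j\geq j$ so that, for every $r\geq r_j$, the set $E_j$ is covered by at most $2^{ar}$ balls of radius $2^{-r}$. Let $P_r$ consist of the centers of these balls, over all $j$ with $r_j\leq r$. Then $|P_r|\leq r2^{ar}$, and each point of $E_j$ is located at every precision $r\geq r_j$.
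\end{proof}

\subsection{Potentials of Finite Measures}

\begin{lem}\label{lem:potential}
Let $\mu$ be a finite Borel measure on $\R^n$, let $\sigma>0$, and let
\[U(x)=\int\|x-y\|^{-\sigma}\,d\mu(y)\in[0,\infty]\,.\]
Then $\dimH(\{x:U(x)=\infty\})\leq\sigma$.
\end{lem}

\begin{proof}
Let $H_r=\{x:\mu(B(x,2^{-r-1}))\geq r^{-2}2^{-\sigma r}\}$. Points of $H_r$ at mutual distances greater than $2^{-r}$ are centers of disjoint balls of radius $2^{-r-1}$, so a family of such points has at most $\mu(\R^n)r^22^{\sigma r}$ members. Taking a maximal family for each $r$ gives a codebook of rate at most $\sigma$ that locates every point of $H_r$ at precision $r$. By Lemma~\ref{lem:covers}(i), the points lying in infinitely many $H_r$ form a set of Hausdorff dimension at most $\sigma$.

Any other point $x$ has $\mu(\{x\})=0$, and splitting the integral into dyadic annuli gives
\[U(x)\leq4^\sigma\mu(\R^n)+\sum_r2^{\sigma(r+2)}\mu(B(x,2^{-r-1}))\,.\]
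This is finite, since the terms of the series are eventually less than $4^\sigma r^{-2}$.
\end{proof}

\section{Bounding the Collisions of Projections}\label{sec:collisions}

Say that two points $p,p'\in\R^n$ \emph{collide} in direction $e$ at precision $r$ if
\[|e\cdot(p-p')|\leq4\cdot2^{-r}\,.\]
In this section we bound the number of collisions in a codebook. Section~\ref{sec:projection} converts that bound into the projection theorems.

Informally, a set $P_r$ of $2^{tr}$ points has $2^{2tr}$ pairs, and if it is spread out like a set of dimension $\sigma\leq1$, then we expect at most a fraction $2^{-\sigma r}$ of them to collide. The obstacle is that $P_r$ may have clusters, whose points collide in many directions. The following lemma removes the clusters from every $P_r$ at once, at the cost of a single set of dimension at most $\sigma$.

\begin{lem}\label{lem:collisions}
Let $P$ be a codebook in $\R^n$, let $t>\rho(P)$, and let $0<\sigma\leq1$. There are a codebook $G$ and a set $X\subseteq\R^n$ with $\dimH(X)\leq\sigma$ such that the following hold.
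\begin{enumerate}
\item[\textup{(i)}] For each $x\notin X$ and all sufficiently large $r$, if $P$ locates $x$ at precision $r$, then so does $G$.
\item[\textup{(ii)}] Let $N_r(e)$ be the number of pairs in $G_r\times G_r$ that collide in direction $e$ at precision $r$. For almost every $e$,
\[N_r(e)=O\big(2^{(2t-\sigma)r}\big)\,,\]
where the implied constant may depend on $e$.
\end{enumerate}
\end{lem}

Geometry enters only through the following familiar estimate.

\begin{obs}\label{obs:band}
There is a constant $c$, depending only on $n$, such that for all nonzero $v\in\R^n$, all $\delta>0$, and all $0<\sigma\leq1$,
\[\gamma\{e:|e\cdot v|\leq\delta\}\leq\big(c\delta/\|v\|\big)^\sigma\,.\]
\end{obs}

\begin{proof}
The set is a band of half-height $\delta/\|v\|$ around an equator, so its measure is at most $\min\{1,c\delta/\|v\|\}$. Now use $\min\{1,a\}\leq a^\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collisions}]
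For every $r$, place a mass $2^{-tr}$ at each point of $P_r$. The total mass is finite because $t>\rho(P)$, and the potential of this measure is
\[U(x)=\sum_r2^{-tr}\sum_{p\in P_r}\|x-p\|^{-\sigma}\,.\]
Define
\[X=\{x:U(x)=\infty\}\,,\qquad G_r=\{p\in P_r:U(x)\leq r\text{ for some }x\in B(p,2^{-r})\}\,.\]
Lemma~\ref{lem:potential} gives $\dimH(X)\leq\sigma$, and (i) holds as soon as $r\geq U(x)$.

For (ii), fix $p\in G_r$ and a point $x\in B(p,2^{-r})$ with $U(x)\leq r$; in particular $x\notin P_r$. If $p'$ collides with $p$ in direction $e$ at precision $r$, then $|e\cdot(x-p')|\leq5\cdot2^{-r}$. Averaged over $e$, the number of such $p'\in P_r$ is therefore at most
\begin{align*}
\sum_{p'\in P_r}\gamma\{e&:|e\cdot(x-p')|\leq5\cdot2^{-r}\}\\
&\leq(5c)^\sigma\,2^{-\sigma r}\sum_{p'\in P_r}\|x-p'\|^{-\sigma}\tag*{[Observation~\ref{obs:band}]}\\
&\leq(5c)^\sigma\,r\,2^{(t-\sigma)r}\,.\tag*{[$U(x)\leq r$]}
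\end{align*}
Summing over $p\in G_r$ and then over $r$, we obtain
\[\int\sum_r2^{(\sigma-2t)r}N_r(e)\,d\gamma(e)\leq(5c)^\sigma\sum_r r\,2^{-tr}|P_r|<\infty\,.\]
So for almost every $e$ the series under the integral converges, and its terms are bounded.
\end{proof}

\section{Projection Theorems}\label{sec:projection}

When there are few collisions, only a few points can project into a small set. The next theorem expresses this in terms of dimension. Its exceptional set of directions is fixed before $E$ and $Q$ are chosen, which is why no question of measurability arises.

\begin{thm}\label{thm:engine}
Let $P$ be a codebook in $\R^n$, let $t>\rho(P)$, and let $0<\sigma\leq1$. Almost every $e\in S^{n-1}$ has the following property. Suppose that $E\subseteq\R^n$, that $Q$ is a codebook in $\R$, and that for each $x\in E$ there are infinitely many precisions at which both $P$ locates $x$ and $Q$ locates $e\cdot x$. Then
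\[\dimH(E)\leq\max\left\{\sigma,\;t-\frac{\sigma-\rho(Q)}{2}\right\}\,.\]
\end{thm}

\begin{proof}
Take $G$ and $X$ from Lemma~\ref{lem:collisions}, and let $e$ satisfy the bound in part (ii) of that lemma. Given $E$ and $Q$, define a codebook $R$ by
\[R_r=\{p\in G_r:|e\cdot p-q|\leq2\cdot2^{-r}\text{ for some }q\in Q_r\}\,.\]
By Lemma~\ref{lem:collisions}(i) and the triangle inequality, $R$ locates each point of $E\setminus X$ at infinitely many precisions. Lemma~\ref{lem:covers}(i) then gives $\dimH(E)\leq\max\{\sigma,\rho(R)\}$.

To bound $\rho(R)$, assign each $p\in R_r$ to one $q\in Q_r$ as in the definition of $R_r$, and let $k_q$ be the number of points assigned to $q$. Any two points assigned to the same $q$ collide, so by the Cauchy--Schwarz inequality,
\[|R_r|^2=\Big(\sum_{q\in Q_r}k_q\Big)^2\leq|Q_r|\sum_{q\in Q_r}k_q^2\leq|Q_r|\,N_r(e)=O\big(|Q_r|\,2^{(2t-\sigma)r}\big)\,.\]
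Hence $\rho(R)\leq\max\{0,\,t-(\sigma-\rho(Q))/2\}$, and the theorem follows.
\end{proof}

\subsection{Projections of Arbitrary Sets}\label{ssec:arbitrary}

Theorem~\ref{thm:engine} requires $P$ and $Q$ to succeed at the same precisions. This is automatic when either of them comes from a bound on packing dimension, since an infinite set of precisions and a cofinite one have infinite intersection. The two possibilities are the two theorems of Lutz and Stull.

\begin{regularthm}
If $E\subseteq\R^n$ is arbitrary and $s=\dimH(E)=\dimP(E)$, then almost every $e\in S^{n-1}$ satisfies $\dimH(\proj_e E)=\min\{s,1\}$.
\end{regularthm}

\begin{proof}
By~\eqref{eq:upper}, it is enough to show, for each rational $u$ with $0<u<\min\{s,1\}$, that $\dimH(\proj_e E)\geq u$ for almost every $e$. Choose
\begin{equation}\label{eq:parameters}
u<\sigma<\min\{s,1\}\qquad\text{and}\qquad t=s+\frac{\sigma-u}{2}\,.
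\end{equation}
Since $\dimP(E)<t$, Lemma~\ref{lem:covers}(iii) gives a codebook $P$ with $\rho(P)<t$ that locates each point of $E$ at all but finitely many precisions. Let $e$ have the property in Theorem~\ref{thm:engine}, and suppose that $\dimH(\proj_e E)<u$. Lemma~\ref{lem:covers}(ii) gives a codebook $Q$ with $\rho(Q)<u$ that locates each point of $\proj_e E$ at infinitely many precisions. Theorem~\ref{thm:engine} now yields the contradiction
\begin{equation}\label{eq:contradiction}
s=\dimH(E)\leq\max\left\{\sigma,\;s-\frac{u-\rho(Q)}{2}\right\}<s\,.
\end{equation}
Thus $\dimH(\proj_e E)\geq u$ for almost every $e$.
\end{proof}

\begin{packingthm}
If $E\subseteq\R^n$ is arbitrary and $s=\dimH(E)$, then almost every $e\in S^{n-1}$ satisfies $\dimP(\proj_e E)\geq\min\{s,1\}$.
\end{packingthm}

\begin{proof}
Fix a rational $u$ with $0<u<\min\{s,1\}$, and choose $\sigma$ and $t$ as in~\eqref{eq:parameters}. This time obtain $P$ by applying Lemma~\ref{lem:covers}(ii) to $\dimH(E)<t$, and let $e$ have the property in Theorem~\ref{thm:engine}. If $\dimP(\proj_e E)<u$, obtain $Q$ with $\rho(Q)<u$ by applying Lemma~\ref{lem:covers}(iii) to $\proj_e E$. Theorem~\ref{thm:engine} again yields the contradiction~\eqref{eq:contradiction}. So for each of the countably many $u$, we have $\dimP(\proj_e E)\geq u$ for almost every $e$.
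\end{proof}

\begin{rem}
Let $0<m<n$, and let $\pi_V$ be the orthogonal projection onto a uniformly random $m$-dimensional subspace $V$. The probability that $\|\pi_Vv\|\leq\delta$ is at most $(c\delta/\|v\|)^m$, with $c$ depending only on $n$~\cite[Lemma 3.11]{Matt95}. So Observation~\ref{obs:band} holds for $\pi_V$ with $0<\sigma\leq m$. Otherwise we have used only that $x\mapsto e\cdot x$ is linear and $1$-Lipschitz. With $Q$ a codebook in $V$, the same proofs therefore give both theorems for $\pi_V$, with $\min\{s,m\}$ in place of $\min\{s,1\}$.
\end{rem}

\subsection{Comparison with the Analytic Case}\label{ssec:analytic}

Nothing above depends on this subsection. In Theorem~\ref{thm:marstrand} both dimensions are Hausdorff dimensions, so the precisions of $P$ and $Q$ need not meet. Analyticity supplies a substitute for $P$ that works at every precision. By Frostman's lemma~\cite[Chapter 3 and Appendix B]{BisPer17}, if $E$ is analytic and $0<\sigma<\dimH(E)$, then a compact subset of $E$ carries a Borel probability measure $\nu$ with $\iint\|x-y\|^{-\sigma}\,d\nu(x)\,d\nu(y)<\infty$.

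\begin{proof}[Proof of Theorem~\ref{thm:marstrand}, after Kaufman~\cite{Kauf68}]
Fix rationals $0<u<\sigma<\min\{s,1\}$, take $\nu$ as above, and let $M_r(e)$ be the $(\nu\times\nu)$-measure of the pairs that collide in direction $e$ at precision $r$. Observation~\ref{obs:band} and Fubini's theorem give $\int M_r\,d\gamma=O(2^{-\sigma r})$. So $\sum_r2^{ur}M_r$ is integrable, and $M_r(e)=O(2^{-ur})$ for almost every $e$.

Suppose that $\dimH(\proj_e E)<u$ for such an $e$, and take $Q$ with $\rho(Q)<u$ from Lemma~\ref{lem:covers}(ii). Let $Z_r$ be the set of $x$ such that $Q$ locates $e\cdot x$ at precision $r$. It splits into $|Q_r|$ Borel pieces within each of which all pairs collide, so Cauchy--Schwarz gives $\nu(Z_r)^2\leq|Q_r|M_r(e)$. Hence $\sum_r\nu(Z_r)<\infty$. But each point of $E$ lies in infinitely many $Z_r$, contradicting the Borel--Cantelli lemma. Letting $u$ approach $\min\{s,1\}$ and using~\eqref{eq:upper} finishes the proof.
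\end{proof}

\section{Conclusion}

We have derived both projection theorems of Lutz and Stull by applying Kaufman's averaging to a measure built from a cover. The argument also shows how little of the hypothesis $\dimH(E)=\dimP(E)$ is needed. The proof of Theorem~\ref{thm:regular} uses it only to ensure that $\dimP(E)<t$, with $t$ as in~\eqref{eq:parameters}. Hence, for every $E\subseteq\R^n$ and almost every $e$,
\[\dimH(\proj_e E)\geq\min\{\dimH(E),1\}-2\big(\dimP(E)-\dimH(E)\big)\,.\]
We have not tried to optimize the factor $2$.

We have not treated the more general theorems for sets with optimal oracles~\cite{Stul21,FieJin26}. Miyabe~\cite{Miya26} leaves open whether optimal oracles have a classical characterization by ball codes. Such a characterization would be a natural starting point for extending the present argument to those sets.

\end{document}
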